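\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\pa}{\ensuremath{\mathcal{P}_1}}
\newcommand{\pb}{\ensuremath{\mathcal{P}_2}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\init}{s_{\mathsf{init}}}
\newcommand{\NPcoNP}{\ensuremath{\mathrm{NP}\cap\mathrm{coNP}}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\title{Expectations With Guarantees, Without End-Components:\\
A Short Proof for Beyond Worst-Case Mean-Payoff Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The beyond worst-case problem asks for one finite-memory strategy that keeps the mean-payoff above a first threshold against every opponent, and its expectation above a second threshold against a given stochastic opponent. Bruy\`ere, Filiot, Randour and Raskin showed that this problem is in $\NPcoNP$ and is at least as hard as mean-payoff games. We give a short proof of their theorem. The supremum of the achievable expectations is the least solution of a system of linear inequalities, which we generate by repeatedly deleting a state of least value. The underlying strategies use a counter that is reset at fixed intervals. The proof needs no end-component decomposition, no unichain strategy and no concentration inequality.
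\end{abstract}

\section{Introduction}

\head{Classical models.} A controller that moves on a weighted graph can be judged in two ways. In a mean-payoff game its environment is hostile, and only the worst play counts. In a Markov decision process (MDP) its environment is random, and only the average counts. Under either criterion the controller can play optimally without memory~\cite{EM79,Put94}.

\head{Asking for both.} The \emph{beyond worst-case} (BWC) problem of Bruy\`ere, Filiot, Randour and Raskin~\cite{BFRR} imposes both criteria on a single finite-memory strategy. Their main theorem says that, for the mean-payoff, the combined problem has the complexity of the game alone.

\head{Example.} In state $p$, the controller either loops with weight $1$ or moves to $q$ with weight $-1$. In $q$, the environment either loops with weight $8$ or returns to $p$ with weight $-1$, and it is believed to choose by a fair coin. Always moving to $q$ gives expectation $2$, but allows a play of mean-payoff $-1$. Always looping in $p$ is safe, but gives only $1$. A controller that watches its running total, and loops in $p$ only when that total is dangerously low, can keep the mean-payoff positive on all plays and have expectation arbitrarily close to $2$.

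\head{Contributions.} We reprove the main theorem of~\cite{BFRR} (Thm.~1 there and here) in its original generality. The stochastic model may have memory and may give probability zero to some edges, strategies may randomize, and numbers are written in binary. Apart from linear programming, we use three textbook facts, stated in Sect.~\ref{sec:prelim}. Table~\ref{tab} shows what replaces each part of the original argument. The proof also yields the exact supremum of the achievable expectations.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{3.2cm}||p{6cm}|p{5.4cm}|}
\hline
 & Bruy\`ere et al.~\cite{BFRR} & this paper\\
\hline\hline
where plays can settle & recursive decomposition into maximal winning end-components & delete a state of least value and repeat (Lemma~\ref{lem:peel})\\
\hline
how to play there & periods of variable length, a unichain strategy, a Hoeffding-type inequality & blocks of fixed length and the ergodic theorem (Lemma~\ref{lem:counter})\\
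\hline
how to get there & a reweighted MDP and a global strategy & one-step inequalities (Lemma~\ref{lem:least})\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The three parts of the upper bound in the two proofs.}
\label{tab}
\end{table}

Two remarks, not used in the proof, explain why we neither keep the algorithm of~\cite{BFRR} nor adopt its separate bound on memory: as stated in the arXiv version, each has a counterexample (Rems.~\ref{rem:weights} and~\ref{rem:memory}). We do not revisit the shortest path results of~\cite{BFRR}.

\head{Related work.} From~\cite{BFRR} we take the preprocessing, the idea of alternating between two memoryless strategies, the use of bottom components to analyze a finite-memory strategy, and the hardness reduction. The closest later proof is that of Clemente and Raskin~\cite{CR15}, who treat several dimensions and also infinite memory. They reduce the problem to linear inequalities, but still rely on end-components and unichain strategies. End-components are likewise central for sure parity constraints~\cite{AKV16} and for energy constraints~\cite{BKN16}, where strategies also switch on the value of a counter.

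Our tools have precedents elsewhere. Playing optimistically as long as a fallback can still honor the guarantee is the principle of conservative bandits~\cite{WSLS16} and of planning with guarantees in POMDPs~\cite{CNPRZ17}. Describing a value as a least superharmonic majorant goes back to optimal stopping~\cite{Dyn63}; Yamauchi and Tei~\cite{YT26} use such potentials as upper bounds under sure Streett constraints. Deleting an element of least value is the greedy method of Matula and Beck for graph degeneracy~\cite{MB83}; see~\cite{Epp25} for a general form. What we add is the observation that these tools together make the analysis of end-components unnecessary.

\head{Structure of the paper.} Sect.~\ref{sec:prelim} collects definitions and classical facts, and Sect.~\ref{sec:problem} states the problem. The proof is in Sect.~\ref{sec:mp}.

\section{Preliminaries}
\label{sec:prelim}

\head{Games.} A \emph{game} $G$ is a finite directed graph $(S,E)$ without dead ends, with weights $w\colon E\to\mathbb{Z}$ and a partition of $S$ into the states $S_1$ of player \pa{} and the states $S_2$ of player \pb. We put $n=|S|$ and $W=\max_e|w(e)|$. A \emph{play} is an infinite path $\pi=\pi_0\pi_1\cdots$. We write $\TP_k$ for the total weight of its first $k$ edges. Its \emph{mean-payoff} is $\MP=\liminf_k \TP_k/k$, which does not change when a finite prefix is added or removed.

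\head{Strategies.} A \emph{strategy} of a player maps each finite path ending in one of that player's states to a rational distribution on the successors of that state. It is \emph{pure} if it never randomizes, and \emph{memoryless} if it depends only on the last state. It has \emph{finite memory} if it is computed by a finite Moore machine, whose memory is updated deterministically and whose output distribution depends on the memory and the current state. An \emph{outcome} of a strategy is a play in which each move of its owner is given positive probability by the strategy; the other player's moves are unrestricted.

\head{Worst-case synthesis.} We use the following theorem~\cite{LL69,EM79,ZP96}.
\begin{itemize}
\item[(F1)] Each state $s$ has a \emph{value} $\val(s)$, which is the mean weight of some simple cycle. Player \pa{} has a pure memoryless strategy whose outcomes from every $s$ satisfy $\MP\ge\val(s)$, and \pb{} has one whose outcomes from every $s$ satisfy $\MP\le\val(s)$. The problem MPG of deciding whether $\val(s)\ge0$ is in $\NPcoNP$.
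\end{itemize}
In particular, a nonzero value has absolute value at least $1/n$.

\head{Expected value synthesis.} Fixing a memoryless strategy $\Delta$ of \pb{} turns $G$ into an MDP. We write $\Ex^\rho_s$ for the expectation from $s$ when \pa{} follows $\rho$. If $\rho$ has finite memory, we obtain a finite Markov chain on pairs (state, memory). The next two facts are standard~\cite{Put94,FV97,Nor97}.
\begin{itemize}
\item[(F2)] In a finite MDP, one pure memoryless strategy maximizes $\Ex^\rho_s[\MP]$ for all states $s$ at once. The maxima are rational and can be computed in polynomial time.
\item[(F3)] In a finite Markov chain with weighted edges, almost every path enters a bottom strongly connected component (BSCC) $B$, and its average $\TP_k/k$ converges to a number $g(B)$ that depends only on $B$.
\end{itemize}

\head{Viable sets.} For $X\subseteq S$, let $\Win(X)$ be the set of states from which \pa{} has a strategy whose outcomes all stay in $X$ and satisfy $\MP>0$. The operator $\Win$ is monotone, and $\Win(X)\subseteq X$. We call $X$ \emph{viable} if $\Win(X)=X\neq\emptyset$. A viable set need not be connected in any sense.

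\begin{lemma}
\label{lem:win}
\begin{enumerate}
\item[(a)] A strategy witnessing $s\in\Win(X)$ never leaves $\Win(X)$. Hence $\Win(X)$ is viable or empty.
\item[(b)] If $X$ is viable, then \pb{} has no edge leaving $X$, and \pa{} has a pure memoryless strategy whose outcomes from all states of $X$ stay in $X$ and satisfy $\MP>0$.
\item[(c)] $\Win(X)$ can be computed with $n$ calls to MPG.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the strategy can reach $t$, its continuation from there witnesses $t\in\Win(X)$. (b) An edge of \pb{} leaving $X$ would give an outcome leaving $X$. In the subgame on $X$ all values are positive, so (F1) provides the strategy. (c) Turn every state outside $X$ into a sink with a loop of weight $0$. Then $\Win(X)$ is the set of states of positive value, that is, of value at least $1/n$. These are the states of nonnegative value for the weights $nw-1$. \qed
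\end{proof}

\section{Beyond Worst-Case Synthesis}
\label{sec:problem}

\begin{definition}[\cite{BFRR}]
An instance of the \emph{BWC mean-payoff problem} consists of a game, a state $\init$, a finite-memory strategy of \pb{} given by its Moore machine (the \emph{stochastic model}), and thresholds $\mu,\nu\in\mathbb{Q}$. It is positive if \pa{} has a finite-memory strategy such that, from $\init$,
\begin{enumerate}
\item[(i)] every outcome satisfies $\MP>\mu$, and
\item[(ii)] the expectation of $\MP$ against the stochastic model is greater than $\nu$.
\end{enumerate}
\end{definition}

\section{Mean-Payoff Value Function}
\label{sec:mp}

\subsection{The approach in brief}

An instance is \emph{normalized} if $\mu=0$, the set $S$ is viable, and the stochastic model is a memoryless strategy $\Delta$ that gives positive probability to every edge of \pb. Sect.~\ref{sec:pre} reduces the problem to this case.

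In a normalized instance, call a strategy \emph{safe from $s$} if it has finite memory and all its outcomes from $s$ satisfy $\MP>0$. Every state has a safe strategy by Lemma~\ref{lem:win}(b). Put
\[
v(s)=\sup\{\Ex^\rho_s[\MP] \mid \rho \text{ is safe from } s\}.
\]
The instance is positive exactly when $v(\init)>\nu$, so our task is to compute $v$.

By Lemma~\ref{lem:win}(b), a viable set $X$ induces a sub-MDP. Let $e_X(s)$ be the maximal expected mean-payoff from $s$ in this sub-MDP, with no worst-case requirement. The \emph{level} of $X$ is
\[
\ell(X)=\min_{s\in X}e_X(s).
\]
The strategy of Lemma~\ref{lem:win}(b) shows that $\ell(X)>0$. We will prove that $v$ is the least function $x\colon S\to\mathbb{R}$ such that
\begin{align}
x(s)&\ge x(t) && \text{for } s\in S_1,\ (s,t)\in E, \label{eq:one}\\
x(s)&\ge \textstyle\sum_t\Delta(s)(t)\,x(t) && \text{for } s\in S_2, \label{eq:two}\\
x(s)&\ge \ell(X) && \text{for } X \text{ viable},\ s\in X. \label{eq:three}
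\end{align}
There may be exponentially many viable sets, but the at most $n$ sets met by Alg.~\ref{alg} imply all of~\eqref{eq:three}. This gives the theorem.

\begin{algorithm}[htb]
\caption{Deciding a normalized instance}
\label{alg}
\begin{algorithmic}[1]
\STATE $C:=$ the inequalities \eqref{eq:one} and \eqref{eq:two}; \quad $X:=S$
\WHILE{$X\ne\emptyset$}
\STATE Compute $e_X$ and choose $u\in X$ with $e_X(u)=\ell(X)$
\STATE Add to $C$ the inequalities $x(s)\ge \ell(X)$ for $s\in X$
\STATE $X:=\Win(X\setminus\{u\})$
\ENDWHILE
\RETURN \textsc{Yes} if $\min\{x(\init)\mid x\text{ satisfies }C\}>\nu$, and \textsc{No} otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
The BWC mean-payoff problem can be decided in polynomial time with an oracle for MPG, and so belongs to $\NPcoNP$. Conversely, MPG reduces to it in polynomial time.
\end{theorem}

\subsection{Running example}

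Let $S_1=\{a,b,d,z\}$ and $S_2=\{c\}$, let the model toss a fair coin in $c$, and take the edges
\[
a\xrightarrow{20}b,\quad b\xrightarrow{-16}a,\quad b\xrightarrow{-20}c,\quad
c\xrightarrow{0}a,\quad c\xrightarrow{0}d,\quad d\xrightarrow{0}c,\quad d\xrightarrow{0}z,\quad z\xrightarrow{1}z.
\]
With $\mu=0$ this instance is normalized. The function $e_S$ equals $1$ at $z$ and $2$ elsewhere, so the algorithm records $x\ge1$ on $S$ and deletes $z$. Without $z$, player \pb{} can force the cycle $cdc$ of weight $0$ from $c$ and from $d$. The next set is therefore $\{a,b\}$, of level $2$, and the one after it is empty. Since $x(d)\ge x(c)\ge\frac12(x(a)+x(d))$, the least solution is $1$ at $z$ and $2$ elsewhere. From $d$, player \pa{} approaches the value $2$ by trying $c$ many times before giving up and moving to $z$.

\begin{remark}
\label{rem:weights}
Algorithm~1 of~\cite{BFRR} keeps the weights inside the maximal winning end-components, here $\{a,b\}$ and $\{z\}$. It sets all other weights to $0$ and solves the resulting MDP. In our example this erases the weight $-20$. The round trip from $a$ through $b$ and $c$ then earns $20$ in $5$ steps on average, so that algorithm finds the value $4$ and accepts $\nu=3$. Yet no cycle of the game has mean weight above $2$. This affects that algorithm, not the truth of the theorem.
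\end{remark}

\subsection{Preprocessing}
\label{sec:pre}

\begin{lemma}
\label{lem:pre}
In polynomial time with an oracle for MPG, one can either recognize an instance as negative or transform it into an equivalent normalized instance.
\end{lemma}

\begin{proof}
First, if $\mu=a/b$ with $b>0$, replace $w$, $\mu$, $\nu$ by $bw-a$, $0$, $b\nu-a$.

Second, take the product of the game with the Moore machine of the model, which makes the model memoryless. Since updates are deterministic, plays from the initial states correspond bijectively, with the same weights and probabilities. Finite-memory strategies transfer in both directions, because \pa{} can run the machine.

Third, if $\init\notin\Win(S)$, the instance is negative. Otherwise restrict the game to $\Win(S)$. By Lemma~\ref{lem:win}, this removes no move of \pb{} from the remaining states and no strategy satisfying~(i). Let $\tau$ be the strategy of Lemma~\ref{lem:win}(b) for this set.

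Fourth, delete the edges of \pb{} that have probability zero. This changes no expectation and only removes outcomes, so the state set stays viable and every solution remains a solution. Conversely, a solution in the smaller game extends to the larger one by switching to $\tau$ forever as soon as \pb{} uses a deleted edge. The extension has finite memory, satisfies~(i), and has the same expectation. \qed
\end{proof}

From now on the instance is normalized.

\subsection{Inside a viable set: the counter strategy}

\begin{lemma}
\label{lem:counter}
If $X$ is viable, then $v(s)\ge\ell(X)$ for all $s\in X$.
\end{lemma}

\begin{proof}
Take two pure memoryless strategies that stay in $X$: a strategy $\sigma$ attaining $e_X$, by (F2), and the strategy $\tau$ of Lemma~\ref{lem:win}(b). Put $w'=nw-1$ and $D=nW+1$, so that $|w'|\le D$.

For an integer $N>nD$, define a strategy $\rho_N$ as follows. Cut the play into blocks of $N$ edges. At the start of each block set a counter to $N$, and add to it the $w'$-weight of each edge taken. After $k$ edges of the block, of total weight $\TP_k$, the counter is
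\[
c_k=N-k+n\,\TP_k .
\]
\emph{Move as $\sigma$ if $c_k>nD$, and as $\tau$ otherwise.} This strategy is pure and stays in $X$. It has finite memory, since it need only store $k$, the bounded integer $c_k$ and the previous state.

\smallskip\noindent\emph{Worst case.} A simple cycle in $X$ that follows $\tau$ can be repeated forever. So its weight is at least $1$, and its $w'$-weight is at least $0$. A finite path in $X$ that follows $\tau$ splits into such cycles and at most $n-1$ other edges, so its $w'$-weight is at least $-(n-1)D$.

In any block, let $k\le N$ be the last index with $c_k>nD$; it exists because $c_0=N$. If $k<N$, then $c_{k+1}>(n-1)D$ and the rest of the block follows $\tau$. So $c_N>0$ whether or not $k=N$. As $c_N=n\,\TP_N$, every block has weight at least $1$. Hence every outcome has $\MP\ge1/N$, and $\rho_N$ is safe from all states of $X$.

\smallskip\noindent\emph{Expectation.} Fix $s\in X$, and first let \pa{} follow $\sigma$ forever. Each BSCC $B$ of the resulting chain has $g(B)=e_X(t)>0$ for $t\in B$. By (F3), almost every play therefore has an index $k_0$ with $\TP_k>D$ for all $k>k_0$. On such a play, $c_k>nD$ for $k_0<k\le N$, and $c_k\ge N-k_0D$ for $k\le k_0$. So the event
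\[
A_N=\{c_k>nD \text{ for all } k\le N\}
\]
holds for all large $N$, and its probability $p_N$ under $\sigma$ tends to $1$. On $A_N$, the strategies $\rho_N$ and $\sigma$ make the same moves throughout the first block. Hence
\[
\Ex^{\rho_N}_s[\TP_N/N]\ \ge\ \Ex^{\sigma}_s[\TP_N/N]-2W(1-p_N).
\]
By (F3) and bounded convergence, the right side tends to $e_X(s)\ge\ell(X)$.

Let $\varepsilon>0$. As $X$ is finite, one $N$ makes the left side at least $\ell(X)-\varepsilon$ for all $s\in X$. Every block starts afresh in $X$, so $\Ex^{\rho_N}_s[\TP_{jN}/(jN)]\ge\ell(X)-\varepsilon$ for all $j\ge1$. Letting $j\to\infty$, again by (F3) and bounded convergence, gives $\Ex^{\rho_N}_s[\MP]\ge\ell(X)-\varepsilon$. \qed
\end{proof}

\subsection{The whole game: a least solution}

\begin{lemma}
\label{lem:least}
The function $v$ satisfies \eqref{eq:one}--\eqref{eq:three}, and $v\le x$ for every solution $x$.
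\end{lemma}

\begin{proof}
From $s$, player \pa{} can let one move be made, choosing it if $s\in S_1$, and then follow a nearly optimal safe strategy from the state reached. The result is safe, because the first edge does not affect $\MP$. Thus $v$ satisfies \eqref{eq:one} and \eqref{eq:two}. It satisfies \eqref{eq:three} by Lemma~\ref{lem:counter}.

Now let $x$ be a solution and let $\rho$ be safe from $s$. Let $B$ be a reachable BSCC of the finite chain induced by $\rho$, and let $X$ be the set of game states occurring in $B$. We claim that $X$ is viable and that $g(B)\le\ell(X)$.

Given $t\in X$, choose $(t,m)\in B$ and let $\rho'$ be $\rho$ started with memory $m$. All edges of \pb{} have positive probability, so every outcome of $\rho'$ from $t$ is the projection of a path in $B$. It therefore stays in $X$. It is also a suffix of an outcome of $\rho$ from $s$, so it has $\MP>0$. Hence $X$ is viable. Moreover, $\rho'$ achieves the expectation $g(B)$ without leaving $X$, so $g(B)\le e_X(t)$. This proves the claim.

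By the claim and \eqref{eq:three}, we have $g(B)\le x(t)$ for all $t\in X$. So (F3) gives $\MP\le\liminf_k x(\pi_k)$ almost surely. By \eqref{eq:one} and \eqref{eq:two}, the sequence $\Ex^\rho_s[x(\pi_k)]$ is nonincreasing. Since $x$ is bounded, Fatou's lemma yields
\[
\Ex^\rho_s[\MP]\ \le\ \liminf_k\Ex^\rho_s[x(\pi_k)]\ \le\ x(s).
\]
Taking the supremum over $\rho$ gives $v(s)\le x(s)$. \qed
\end{proof}

\subsection{Few viable sets suffice}

Let $S=X_1\supsetneq\dots\supsetneq X_r\supsetneq X_{r+1}=\emptyset$ be the successive values of $X$ in Alg.~\ref{alg}, and let $u_i$ be the state chosen in $X_i$. Then $r\le n$, and $X_1,\dots,X_r$ are viable by Lemma~\ref{lem:win}(a).

\begin{lemma}
\label{lem:peel}
Every viable set $X$ is contained in some $X_i$ with $\ell(X)\le\ell(X_i)$.
\end{lemma}

\begin{proof}
Take the last $i$ with $X\subseteq X_i$. Then $u_i\in X$, since otherwise $X=\Win(X)\subseteq\Win(X_i\setminus\{u_i\})=X_{i+1}$. A strategy that stays in $X$ also stays in $X_i$, so
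$\ell(X)\le e_X(u_i)\le e_{X_i}(u_i)=\ell(X_i)$. \qed
\end{proof}

\subsection{Complexity: upper and lower bound}

\begin{proof}[of Theorem~\ref{thm:main}]
Normalize the instance by Lemma~\ref{lem:pre} and run Alg.~\ref{alg}. By Lemma~\ref{lem:peel}, the final system $C$ is equivalent to \eqref{eq:one}--\eqref{eq:three}. By Lemma~\ref{lem:least}, the minimum in the last line exists and equals $v(\init)$. So the answer is correct.

Each of the at most $n$ iterations solves one MDP, by (F2), and makes at most $n$ calls to MPG, by Lemma~\ref{lem:win}(c). The last line is a linear program of polynomial size. The procedure thus runs in polynomial time with an oracle for MPG. By (F1), both answers to an MPG query have short certificates. A nondeterministic machine can guess and check them along the computation, and so certify either final answer (cf.~\cite{Bra79}). Hence the problem is in $\NPcoNP$.

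For the lower bound, take a game and a state $\init$. Let the model choose successors uniformly, and put $\mu=-1/n$ and $\nu=-1/(2n)$. If $\val(\init)\ge0$, the memoryless strategy of (F1) ensures $\MP\ge0$ on all outcomes, so it satisfies (i) and (ii). Otherwise $\val(\init)\le-1/n$, and no strategy satisfies~(i). \qed
\end{proof}

\subsection{Randomness and memory}

Pure strategies suffice. Indeed, the strategies $\rho_N$ are pure, so the first paragraph of the proof of Lemma~\ref{lem:least} also applies to the supremum over pure safe strategies. That supremum is thus a solution of \eqref{eq:one}--\eqref{eq:three}, and hence is at least $v$. The preprocessing preserves purity.

\begin{remark}
\label{rem:memory}
Theorem~\ref{thm:main} involves no bound on memory. Theorem~4 of~\cite{BFRR} states one that is polynomial in the sizes of the game and the model and in the values of the weights and thresholds. The following retry game shows that no such bound holds; see~\cite{GG26,YT26} for similar lower bounds in related problems.

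From the initial state $d$, player \pa{} moves either to a sink with a loop of weight $1$ or to $q_1$. From $q_i$, for $1\le i\le m$, player \pb{} moves to $q_{i+1}$ or back to $d$, each with probability $1/2$. The state $q_{m+1}$ is a sink with a loop of weight $3$. All other weights are $0$. The instance with $\mu=0$ and $\nu=2$ is positive, since \pa{} can retry any fixed number of times.

A safe strategy with $M$ memory elements cannot visit $d$ twice with the same memory, as repeating the part in between would give an outcome with $\MP=0$. It therefore makes at most $M$ attempts, and its expectation is at most $1+2M\cdot2^{-m}$. Exceeding $2$ requires $M>2^{m-1}$.
\end{remark}

\section{Conclusion}

The upper bound for the BWC mean-payoff problem rests on three statements. The level of a viable set can be approached safely from each of its states. The best safe expectation is the least superharmonic function above these levels. A single decreasing chain of viable sets accounts for all the levels. Only the first statement uses the arithmetic of the mean-payoff, so the other two may help with other prefix-independent objectives.

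\end{document}
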